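\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmMain}{Theorem \ref{thm:main}}
\newtheorem*{thmQuot}{Theorem \ref{thm:quot}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
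\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Undecidability of Generation in Derived Categories of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any product $X$ of two smooth projective curves of genus at least two, we show that no algorithm decides whether a vector bundle on $X$ is a classical generator of the bounded derived category. The problem is decidable on curves, so the dimension is the least possible. We also show that generation is undecidable on a simply connected surface and on a surface with $p_g=q=0$.
\end{abstract}

\maketitle

\section{Introduction}

An object $E$ of the bounded derived category $D(Y)$ of coherent sheaves on a smooth variety $Y$ is a classical generator if every object can be built from $E$ using shifts, cones and direct summands. Bondal and Van den Bergh \cite{BV} proved that generators exist, and Orlov \cite{OrlovGen} gave explicit ones in the quasi-projective case. It is harder to recognize a generator. For $Y$ defined over $\Qbar$, the {\bf generation problem} on $Y$ asks for an algorithm which takes a bounded complex of coherent sheaves, presented by finitely generated modules, and decides whether it is a classical generator.

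On an affine variety there is such an algorithm: by the theorem of Hopkins and Neeman \cite{Neeman}, one only has to compute the support. On a projective variety, supports classify only those thick subcategories which are tensor ideals \cite{Thomason}. Elagin and Lunts \cite{EL} classified all finitely generated thick subcategories on a smooth projective curve, and Pirozhkov \cite{Pirozhkov} gave further criteria for generation there. As we check in \S\ref{sec:curves}, the argument of Elagin and Lunts is effective:

\begin{prop}\label{prop:curves}
The generation problem is decidable on every smooth projective curve over $\Qbar$.
\end{prop}

Negative results are known when the category is part of the input. Neeman, Ranicki and Schofield \cite{NRS} showed that every finitely presented algebra is Morita equivalent to a universal localization of a finite-dimensional algebra. Triviality of finitely presented algebras is undecidable, so generation is undecidable for perfect complexes over a variable finite-dimensional algebra. Manolescu and Rozenblyum \cite{MR} recently used the same triviality problem to show that several notions of equivalence of semifree DG algebras are undecidable. Orlov's realization theorem \cite{OrlovGluing} places algebras of this kind inside derived categories of smooth projective varieties, but the variety and its dimension depend on the algebra. These results leave open the problem on a fixed variety, and the first open case is that of surfaces.

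Our main result shows that the problem is already undecidable on a fixed surface, and for vector bundles of a very simple form. In \S\ref{sec:machine} and \S\ref{sec:bundle} we prove:

\begin{thm}\label{thm:main}
Let $C_1$ and $C_2$ be smooth projective curves of genus at least two over an algebraically closed field $k$, and let $X=C_1\times C_2$. There are a vector bundle $\FF$ on $X$ and morphisms $\varepsilon,\varphi_0,\ldots,\varphi_8:\FF\to\OO_X$ with the following properties.
\begin{enumerate}
\item For every $n\geq1$ and every tuple $A=(A_0,\ldots,A_8)$ of $n\times n$ integer matrices, the morphism
\[\varepsilon I_n+A_0\varphi_0+\cdots+A_8\varphi_8:\FF^{\oplus n}\to\OO_X^{\oplus n}\]
is surjective, so its kernel $K_A$ is a vector bundle.
\item The set of tuples $A$ for which $K_A$ is a classical generator of $D(X)$ is not recursive.
\end{enumerate}
\end{thm}

When $k=\Qbar$, a presentation of $K_A$ can be computed from $A$. Thus the generation problem on $X$ is undecidable, and by Proposition \ref{prop:curves} no variety of smaller dimension has this property. The proof uses the genus of the two curves, but the conclusion does not require differential forms or a fundamental group on the surface. In \S\ref{sec:quot} we prove:

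\begin{thm}\label{thm:quot}
Let $C_1$ and $C_2$ be smooth projective curves of genus at least two over $\Qbar$. The generation problem is undecidable on each of the following surfaces:
\begin{enumerate}
\item the quotient $(C_1\times C_2)/G$, where $G\subset\Aut(C_1)\times\Aut(C_2)$ is any subgroup acting freely;
\item the minimal resolution of $(C_1\times C_2)/\gen{(\iota_1,\iota_2)}$, where the curves are hyperelliptic with involutions $\iota_1,\iota_2$.
\end{enumerate}
The first family includes Beauville's surface, which has $p_g=q=0$. The surfaces in the second family are simply connected.
\end{thm}

We do not know whether the generation problem is decidable on $\PP^2$, on K3 surfaces or on abelian surfaces.

The proof of Theorem \ref{thm:main} rests on the following observation. On a curve of genus at least two, one can kill finitely many line bundles so that, in the Verdier quotient, $\OO$ is nonzero and isomorphic to $\OO\oplus\OO$. Such an isomorphism is an action of the Leavitt algebra $L$, whose generators behave like pushing and popping a letter on a stack. On a product of two curves we get an action of $R=L\otimes L$, that is, two independent stacks, and two stacks are enough to simulate any computation. The tuple $A$ stands for a matrix over $R$, and $K_A$ is the fiber of this matrix in the quotient category. Call a square matrix $M$ over $R$ {\bf degenerate} if there are a column $z$ and a row $w$ over $R$ with $Mz=0$ and $wz=1$. We will see that $K_A$ generates if the matrix is degenerate and does not generate if the matrix is invertible. The remaining ingredient is:

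\begin{thm}\label{thm:leavitt}
No recursive set of square matrices over $R$ contains all the degenerate matrices and none of the invertible ones. This remains true if one considers only matrices whose entries are integer linear combinations of $1$ and the eight standard generators of $R$.
\end{thm}

For example, take $n=1$. The bundle $\ker(\varepsilon+\varphi_0)$ corresponds to the element $1\in R$, so it is not a generator. The bundle $\ker(\varepsilon+\varphi_3)$ corresponds to an element which pops a specified letter from the first stack. This element is degenerate, since it kills the operation of pushing the other letter. So $\ker(\varepsilon+\varphi_3)$ is a generator, although the two bundles have the same class in $K_0(X)$.

Several of the tools come from elsewhere. The description of Leavitt algebras as universal localizations goes back to Bergman \cite{Bergman}. Belk and Bleak \cite{BB} encoded Turing machines in the Brin--Thompson group $2V$, which consists of units of $R$, and Grabowski \cite{Grabowski} used Turing machines to show that a zero-divisor problem in group rings is undecidable. The machine behind Theorem \ref{thm:leavitt} uses the recursive calls of Hooper \cite{Hooper}; see also Kari and Ollinger \cite{KO}. We need a version of Hooper's theorem which separates halting from periodicity, so we prove it in full.

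\subsection{Outline of the article}
In \S\ref{sec:background} we collect facts about generators, curves, the Leavitt algebra and machines, and we prove Proposition \ref{prop:curves}. In \S\ref{sec:machine} we turn a counter machine into a matrix over $R$, which proves Theorem \ref{thm:leavitt}. In \S\ref{sec:bundle} we turn a matrix into a vector bundle, which completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:quot} is proved in \S\ref{sec:quot}.

\section{Background Material}\label{sec:background}

\subsection{Generators and quotients}
All varieties are smooth, projective and connected over an algebraically closed field $k$. For $E\in D(Y)$, let $\gen{E}$ be the smallest {\bf thick} subcategory containing $E$, that is, the smallest strictly full triangulated subcategory which contains $E$ and is closed under direct summands. We say that $E$ {\bf generates} if $\gen{E}=D(Y)$. We use three standard facts.

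\begin{enumerate}
\item[(G1)] An object $E\in D(Y)$ generates if and only if $0$ is the only object $M$ of the unbounded derived category of quasi-coherent sheaves with $\RHom(E,M)=0$. This is due to Ravenel and Neeman; see \cite[Theorems 2.1.2 and 3.1.1]{BV}.
\item[(G2)] If $E_i$ generates $D(Y_i)$ for $i=1,2$, then $E_1\boxtimes E_2$ generates $D(Y_1\times Y_2)$ \cite[Lemma 3.4.1]{BV}.
\item[(G3)] For a thick subcategory $\cS\subset D(Y)$, the Verdier quotient $D(Y)\to D(Y)/\cS$ kills exactly the objects of $\cS$, and any exact functor which kills $\cS$ factors through it. Any finite set of morphisms $E\to E'$ in the quotient can be written as $f_j\sigma^{-1}$, where $\sigma:F\to E$ and $f_j:F\to E'$ are morphisms in $D(Y)$ and the cone of $\sigma$ lies in $\cS$ \cite{Verdier}.
\end{enumerate}

\subsection{Thick subcategories on curves}\label{sec:curves}
On a curve $C$, every object of $D(C)$ is the direct sum of its shifted cohomology sheaves, and every coherent sheaf is the direct sum of a vector bundle and a torsion sheaf. In particular, a thick subcategory which contains two sheaves contains the kernel, image and cokernel of any morphism between them.

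\begin{lem}[\cite{EL} Lemma 4.1]\label{lem:torsion}
A thick subcategory of $D(C)$ which contains a nonzero vector bundle and a nonzero torsion sheaf is all of $D(C)$.
\end{lem}

Call a finite set $\cB$ of vector bundles {\bf orthogonal} if $\End(E)=k$ for all $E\in\cB$ and $\Hom(E,E')=0$ for all distinct $E,E'\in\cB$.

\begin{lem}\label{lem:ringel}
Let $\cB$ be an orthogonal set on $C$ with direct sum $B$. Let $\cW$ be the category of sheaves which have a finite filtration with factors in $\cB$. Then $\gen{B}$ consists of the complexes whose cohomology sheaves all lie in $\cW$.
\end{lem}

\begin{proof}
By Ringel's simplification theorem \cite[1.2]{Ringel}, $\cW$ is closed under kernels, cokernels and extensions in the category of coherent sheaves. So the complexes with cohomology in $\cW$ form a thick subcategory. It contains $B$, and each of its objects is built from $\cB$ by shifts and cones.
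\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curves}]
We follow the proof of \cite[Proposition 3.10]{EL}. Replace the given complex by the list of its nonzero cohomology sheaves. If they are all torsion, the complex does not generate. Otherwise, if some entry has nonzero torsion, the complex generates by Lemma \ref{lem:torsion}. So suppose that we have a list of vector bundles. Compute the spaces of morphisms between them, and apply one of the following moves if possible.
\begin{itemize}
\item If $f:E\to E'$ is a nonzero morphism between two different entries, replace $E$ and $E'$ by the nonzero sheaves among $\ker f$, $\im f$ and $\coker f$.
\item If an entry $E$ has a nonscalar endomorphism, subtract one of its eigenvalues to get a nonzero endomorphism $f$ which is not injective. Replace $E$ by $\ker f$ and $\im f$.
\end{itemize}
Neither move changes the thick subcategory generated by the list. If torsion appears, we stop, and the complex generates. The first move lowers the total rank. The second preserves the total rank and lengthens the list. So if torsion never appears, we reach an orthogonal set after finitely many moves. By Lemma \ref{lem:ringel} the thick subcategory then contains no nonzero torsion sheaf, and the complex does not generate.
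\end{proof}

\subsection{The Leavitt algebra}
The {\bf Leavitt algebra} \cite{Leavitt} is the ring $L$ generated by $x_1,x_2,y_1,y_2$ with relations
\[y_ix_j=\delta_{ij},\qquad x_1y_1+x_2y_2=1.\]
If $E$ is an object of an additive category, then an isomorphism $(x_1\ x_2):E\oplus E\to E$, with inverse $(y_1\ y_2)^{T}$, is the same thing as a ring homomorphism $L\to\End(E)$.

Let $R=L\otimes_{\ZZ}L$. Set $g_0=1$ and let the {\bf standard generators} $g_1,\ldots,g_8$ be, in order,
\[x_1\otimes1,\quad x_2\otimes1,\quad y_1\otimes1,\quad y_2\otimes1,\quad 1\otimes x_1,\quad 1\otimes x_2,\quad 1\otimes y_1,\quad 1\otimes y_2.\]
For a tuple $A=(A_0,\ldots,A_8)$ of $n\times n$ integer matrices, write
\[A(g)=A_0g_0+\cdots+A_8g_8.\]
The next lemma is Higman's linearization trick \cite{Higman}.

\begin{lem}\label{lem:linear}
Given a square matrix $M$ whose entries are noncommutative integer polynomials in $g_1,\ldots,g_8$, one can compute a tuple $A$ such that $A(g)$ is invertible over $R$ if $M$ is, and degenerate if $M$ is.
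\end{lem}

\begin{proof}
Suppose that the $(i,j)$ entry of $M$ contains a term $ab$, where $a$ and $b$ are terms of positive degree. Let $e_i$ denote the standard columns. Replace $M$ by
\[\begin{pmatrix}M-ab\,e_ie_j^T&ae_i\\-be_j^T&1\end{pmatrix}
=\begin{pmatrix}I&ae_i\\0&1\end{pmatrix}\begin{pmatrix}M&0\\0&1\end{pmatrix}\begin{pmatrix}I&0\\-be_j^T&1\end{pmatrix}.\]
Both properties are preserved by adding an identity block and by multiplying on either side by an invertible matrix. The sum of $(\text{degree}-1)$ over all nonconstant terms decreases, so the process ends with a matrix of the form $A(g)$.
\end{proof}

\subsection{Machines}\label{sec:machines}
A {\bf counter machine} $P$ is a finite program with two counters, both initially zero. A nonterminal instruction either increments a counter and passes to a specified instruction, or tries to decrement a counter and branches according to whether the counter was zero. There are two terminal instructions, \textsf{yes} and \textsf{no}. Let $\cY$ and $\cN$ be the sets of counter machines which reach \textsf{yes} and \textsf{no}, respectively. Counter machines simulate Turing machines \cite[Chapter 14]{Minsky}, so by \cite[\S7.7]{Rogers} these sets are {\bf recursively inseparable}: no recursive set contains $\cY$ and is disjoint from $\cN$.

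\begin{defn}
A {\bf stack machine} consists of a finite alphabet $\Gamma$, a finite set of states, and finitely many rules
\[\alpha\,q\,\beta\ \longrightarrow\ \alpha'\,q'\,\beta',\]
where $q,q'$ are states and $\alpha,\beta,\alpha',\beta'$ are finite words in $\Gamma$. A {\bf configuration} is an expression $u\,q\,v$, where $u$ is a left-infinite word and $v$ is a right-infinite word. The position of the state is called the {\bf head}. A rule applies if the state is $q$, the word $u$ ends with $\alpha$ and the word $v$ begins with $\beta$; it then replaces $\alpha q\beta$ by $\alpha'q'\beta'$. We require that at most one rule apply to each configuration. The machine {\bf halts} if no rule applies.
\end{defn}

\section{Machine to Matrix}\label{sec:machine}

In this section we prove Theorem \ref{thm:leavitt}. Most of the work goes into the following version of Hooper's theorem.

\begin{prop}\label{prop:hooper}
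From a counter machine $P$ one can compute a stack machine $H_P$, with a distinguished letter $\diamond$ which no rule creates or deletes, such that:
\begin{enumerate}
\item If $P\in\cN$, then there is a number $N$ such that no configuration has a run of $N$ steps.
\item If $P\in\cY$, then $H_P$ has a periodic run. Each configuration in this run has the form $\cdots\diamond\diamond\,u\,q\,v\diamond\diamond\cdots$, where $u$ and $v$ are finite words without $\diamond$.
\end{enumerate}
\end{prop}

The difficulty in (1) is that it concerns all configurations, including those which do not arise from any computation of $P$. Hooper's remedy is to make the machine start a fresh copy of the simulation inside every long block that it crosses.

\subsection{A program with a reservoir}\label{sec:program}
Consider three counters $c_1,c_2,c_3$ and a reservoir holding $r$ tokens, where $0\leq r\leq\infty$. The operation $\inc_j$ moves one token from the reservoir to $c_j$, and $\dec_j$ moves one token from $c_j$ to the reservoir. If there is no token to move, the operation {\bf fails} and changes nothing. Our program has two parts.
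\begin{itemize}
\item {\bf Simulation.} Run $P$ from its first instruction, using $c_1$ and $c_2$ as its counters, and perform $\inc_3$ before each nonterminal instruction. If an operation $\inc_j$ fails, clean up and then {\bf exit}. If $P$ reaches \textsf{yes}, clean up and then {\bf restart} the simulation. If $P$ reaches \textsf{no}, halt.
\item {\bf Cleanup.} For $j=1,2,3$ in turn, repeat $\dec_j$ until it fails.
\end{itemize}

Suppose that $P\in\cY\cup\cN$. Let $m$ be the largest value of $c_1+c_2+c_3$ during the simulation when the counters start at zero and the reservoir is infinite. If the program starts with zero counters and $r$ tokens in the reservoir, then:
\begin{enumerate}
\item[(P1)] At all times $c_1+c_2+c_3\leq\min(r,m)$.
\item[(P2)] If $r<m$, the program exits with all $r$ tokens in the reservoir.
\item[(P3)] If $r\geq m$, the program halts if $P\in\cN$, and restarts with the original data if $P\in\cY$.
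\end{enumerate}

\subsection{The basic machine}
We first implement the program by a stack machine, which we call the {\bf basic machine}. Its finite set of states $Q$ includes a state $q_0$ for the beginning of the simulation, and states $q_{\rm exit}$ and $q_{\rm restart}$ for the two ways of leaving the cleanup. Its alphabet is
\[\Gamma=\{1,\#,\diamond\}\cup\{[q]:q\in Q\}.\]
The letters $[q]$ are called {\bf markers}, and the basic machine treats them all alike. The data of the program are stored in a {\bf frame}
\[[q]\,1^{c_1}\,\#\,1^{c_2}\,\#\,1^{c_3}\,\#\,1^r,\]
which is followed by a letter other than $1$ if $r$ is finite. The word $1^{c_j}$ is {\bf block} $j$. Between operations the head is {\bf at home}, immediately to the left of the third $\#$. The rules are as follows.

\begin{enumerate}
\item[(B1)] Operations are performed by {\bf tours}. In a tour, the head leaves home and moves left, one letter per step, across $1$'s and exactly two $\#$'s, until the letter on its left is a marker. It then moves right, one letter per step, across $1$'s and exactly two $\#$'s, until the letter on its right is a further $\#$. The state records the position in the program, the direction of travel and the number of the current block.
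\item[(B2)] For $\inc_j$, the machine reads the two letters on its right. If they are $\#a$ with $a\neq1$, the operation fails without a tour. If they are $\#1$, the machine deletes this $1$, carries it in its state on a tour, and inserts it when, moving right, it arrives at the $\#$ which ends block $j$.
\item[(B3)] For $\dec_j$, the machine makes a tour. When, moving right, it arrives at the $\#$ which ends block $j$, it reads the letter on its left. If this is $1$, the machine deletes it, carries it home, and inserts it immediately after the third $\#$. Otherwise the machine completes the tour and the operation fails.
\item[(B4)] The only rules for $q_{\rm restart}$ are $[q]\#\#\,q_{\rm restart}\,\#\to[q]\#\#\,q_0\,\#$, for $q\in Q$. The basic machine has no rule for $q_{\rm exit}$.
\item[(B5)] If the letters next to the head are not among those which the state expects, no rule applies. In particular, a state used between tours has rules only when the letter on the right is $\#$. No token is carried in such a state.
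\end{enumerate}
Each step depends on a bounded number of letters, so (B1)--(B5) describe a finite deterministic set of rules, computable from $P$.

\subsection{Recursive calls}
The machine $H_P$ has alphabet $\Gamma$ and two states $q,\widehat q$ for each $q\in Q$. For every rule $\alpha q\beta\to\alpha'q'\beta'$ of the basic machine, $H_P$ has the rule $\alpha q\beta\to\alpha'\widehat{q'}\beta'$. It also has the following rules, for all $q\in Q$ and all letters $a\neq1$:
\begin{align*}
\widehat q\,a&\longrightarrow q\,a,\\
\widehat q\,1&\longrightarrow[q]\#\#\,q_0\,\#,\tag{call}\\
[q]\#\#\,q_{\rm exit}\,\#&\longrightarrow q\,1.\tag{return}
\end{align*}
The {\bf fuel} of a configuration is the number, possibly infinite, of consecutive $1$'s immediately to the right of the head. A call with fuel $f\geq1$ starts the program in a new frame with zero counters and $r=f-1$.

\begin{lem}\label{lem:call}
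Let $P\in\cY\cup\cN$, and let $u\,\widehat q\,v$ be a configuration with fuel $f$.
\begin{enumerate}
\item If $f\leq m$, then the run from $u\,\widehat q\,v$ reaches $u\,q\,v$.
\item If $f>m$ and $P\in\cN$, then the run halts.
\item If $f>m$ and $P\in\cY$, then the configuration just after the call is periodic.
\end{enumerate}
\end{lem}

\begin{proof}
While the basic machine works in the new frame, its head stays between the marker and the third $\#$. By (P1), the fuel is therefore at most $\min(f-1,m)$ after each of its steps.

We prove (1) by induction on $f$. The case $f=0$ is the first rule above. If $1\leq f\leq m$, then by induction every hat which arises from a step in the new frame is eventually removed with no change to the two words. So $H_P$ follows the basic machine in this frame. By (P2) it exits with $f-1$ tokens in the reservoir, and the return rule produces $u\,q\,v$.

If $f>m$, then the fuel after each step in the new frame is at most $m$, so by (1) the machine $H_P$ again follows the basic machine. Now (2) and (3) follow from (P3).
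\end{proof}

\begin{lem}\label{lem:mortal}
If $P\in\cN$, then $H_P$ has no infinite run.
\end{lem}

\begin{proof}
Suppose that there is an infinite run. By Lemma \ref{lem:call}, whenever the run is in a state with a hat, the fuel is at most $m$ and the run later reaches the same configuration without the hat. Reading the run from the beginning, skip each of these excursions. What remains is an infinite sequence of configurations with states in $Q$. Each is obtained from the previous one by a step of the basic machine or by a return, and
\begin{equation}\label{eq:fuel}
\text{after each step of the basic machine, the fuel is at most }m.
\end{equation}
The rest of the proof concerns this sequence. By \eqref{eq:fuel}, the head never crosses more than $m+1$ consecutive $1$'s in either direction. So every tour, including one which is entered partway through, ends after finitely many steps.

\medskip\noindent{\bf Step 1: There are infinitely many returns.} Suppose not, and consider the part of the sequence after the last return. A restart would put the machine in state $q_0$ in a frame with zero counters, and by (P2) and (P3) it would then return or halt. So there are no restarts. The program has no loop without a tour, so the machine eventually performs a complete tour. This tour verifies that the head is in a frame with finite counters, and from then on the machine executes the program on this frame. It cannot be in the cleanup, which takes finitely many steps and ends in an exit or a restart. So it stays in the simulation forever, every $\inc_3$ succeeds, and $c_3$ tends to infinity. But when the head enters block $3$ from the left, the fuel is $c_3$. This contradicts \eqref{eq:fuel}.

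\medskip Let $f_i\geq1$ be the fuel immediately after the $i$-th return.

\medskip\noindent{\bf Step 2: $f_i\leq m+1$.} After the return, the letter on the right is $1$. Since the machine does not halt, (B5) shows that its state belongs to a tour in progress. Before this tour ends, the head must cross these $f_i$ letters from left to right. None of them is moved before it is crossed. When the first of them has been crossed, the fuel is $f_i-1$, and \eqref{eq:fuel} applies.

\medskip\noindent{\bf Step 3: $f_{i+1}>f_i$.} The tour in Step 2 ends at a certain letter $\#$. Every later tour, up to the next return, begins and ends at this same letter. Follow the $f_i$ tokens of Step 2 during this time. By (B2) and (B3), each of them is always in one of three places: to the left of this $\#$ with no marker in between, carried in the state, or in the string of $1$'s directly after this $\#$. When the return rule applies, no token is carried and the three letters to the left of this $\#$ are $[q]\#\#$. So all $f_i$ tokens are in the string after it. The return rule adds one more.

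\medskip Steps 1--3 give an infinite, bounded, strictly increasing sequence of integers, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hooper}]
The configurations form a compact space in the product topology. Those with a run of $N$ steps form a closed subset, and these subsets decrease with $N$. If $P\in\cN$, their intersection is empty by Lemma \ref{lem:mortal}, so one of them is empty. This proves (1). For (2), apply Lemma \ref{lem:call}(3) to $\cdots\diamond\diamond\,\widehat{q_0}\,1^{m+1}\diamond\diamond\cdots$. No rule creates, deletes or crosses the letter $\diamond$, so the periodic run has the stated form.
\end{proof}

\subsection{The transition matrix}
Assign to the letters $a\in\Gamma$ distinct words $i_1\cdots i_\ell$ in $\{1,2\}$, all of the same length. Put $x_a=x_{i_1}\cdots x_{i_\ell}$ and $y_a=y_{i_\ell}\cdots y_{i_1}$ in $L$, so that $y_ax_b=\delta_{ab}$. (From here on, subscripts refer to letters of $\Gamma$.) For finite words $\alpha=a_p\cdots a_1$ and $\beta=b_1\cdots b_t$, to be placed on the left and the right of the head, define elements of $R$ by
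\[x_{\alpha,\beta}=x_{a_1}\cdots x_{a_p}\otimes x_{b_1}\cdots x_{b_t},\qquad
y_{\alpha,\beta}=y_{a_p}\cdots y_{a_1}\otimes y_{b_t}\cdots y_{b_1}.\]
We will use the following cancellation rule. Read all words outward from the head. Then $y_{\alpha,\beta}\,x_{\alpha',\beta'}$ is zero unless, on each side, one of the two words is an initial segment of the other. In that case the common segments cancel.

Let $e_q$ be the standard columns indexed by the states of $H_P$, and define a square matrix over $R$ by
\[s_P=\sum_{\alpha q\beta\to\alpha'q'\beta'}x_{\alpha',\beta'}\,y_{\alpha,\beta}\;e_{q'}e_q^T,\]
where the sum is over the rules of $H_P$.

\begin{lem}\label{lem:matrix}
The matrix $I-s_P$ is invertible if $P\in\cN$ and degenerate if $P\in\cY$.
\end{lem}

\begin{proof}
Expand $s_P^N$ as a sum over sequences of $N$ rules. By the cancellation rule and induction on $N$, each term is either zero or of the form $x_{\alpha',\beta'}y_{\alpha,\beta}\,e_{q'}e_q^T$, where the $N$ rules can be applied in succession to any configuration $\cdots\alpha\,q\,\beta\cdots$ and turn it into $\cdots\alpha'q'\beta'\cdots$. If $P\in\cN$, then Proposition \ref{prop:hooper}(1) gives an $N$ for which no such sequence exists. So $s_P^N=0$ and $I-s_P$ is invertible.

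Now let $P\in\cY$, and let $Z$ be the finite set of configurations in the periodic run of Proposition \ref{prop:hooper}(2). Choose $d$ larger than the length of every word in every rule. For $c=\cdots\diamond u\,q\,v\diamond\cdots$ in $Z$, define a column and a row by
\[z_c=x_{\diamond^du,\,v\diamond^d}\;e_q,\qquad w_c=y_{\diamond^du,\,v\diamond^d}\;e_q^T.\]
By the choice of $d$, the term of $s_P$ given by a rule kills $z_c$ unless that rule applies to $c$. Hence $s_Pz_c=z_{c'}$, where $c'$ is the successor of $c$. So $z=\sum_{c\in Z}z_c$ satisfies $(I-s_P)z=0$.

Two different configurations in $Z$ differ in their state or in one of the words $u,v$. These words do not contain $\diamond$, so after padding with $\diamond^d$ neither of two different words is an initial segment of the other. Therefore $w_cz_{c''}=0$ for $c''\neq c$, while $w_cz_c=1$. Thus $w_cz=1$ for any $c\in Z$.
\end{proof}

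Let $A_P$ be the tuple obtained by applying Lemma \ref{lem:linear} to $I-s_P$. It is computable from $P$, and
\begin{equation}\label{eq:AP}
A_P(g)\text{ is degenerate if }P\in\cY,\qquad A_P(g)\text{ is invertible if }P\in\cN.
\end{equation}
Since $\cY$ and $\cN$ are recursively inseparable, this proves Theorem \ref{thm:leavitt}.

\section{Matrix to Vector Bundle}\label{sec:bundle}

We now construct a nonzero quotient of $D(C_1\times C_2)$ in which $R$ acts on a generator. We start with a single curve.

\subsection{A Leavitt algebra on a curve}
Let $C$ be a curve of genus at least two. Its automorphism group is finite. We will make our choices invariant under this group, although this is needed only in \S\ref{sec:quot}.

\begin{lem}\label{lem:points}
There are distinct points $p_1,p_2,p_3,p_4\in C$ such that the line bundle $N=\OO(p_1+p_2-p_3-p_4)$ satisfies $H^0(N(\gamma p_i))=0$ for all $\gamma\in\Aut(C)$ and all $i$.
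\end{lem}

\begin{proof}
The effective classes form a closed curve $W\subset\Pic^1(C)$. Fix $\gamma$ and $i$, and consider the morphism $C^4\to\Pic^1(C)$ which sends $(p_1,\ldots,p_4)$ to $N(\gamma p_i)$. Since the genus is at least two, the effective classes in $\Pic^2(C)$ form a surface. If $i\leq2$, fix $p_1,p_2$ and vary $p_3,p_4$; if $i\geq3$, do the opposite. In both cases the image is a surface, so it is not contained in $W$. The preimage of $W$ is thus a proper closed subset of $C^4$. Choose a point outside these finitely many subsets and outside the diagonals.
\end{proof}

Let $\cB$ contain one representative of each isomorphism class among the line bundles
\[\gamma^*\OO(-p_i)\quad\text{and}\quad\gamma^*N,\qquad\gamma\in\Aut(C),\ 1\leq i\leq4,\]
and let $B$ be their direct sum. Then $\gamma^*B\cong B$ for all $\gamma\in\Aut(C)$.

\begin{prop}\label{prop:curve}
The bundle $B$ has the following properties.
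\begin{enumerate}
\item $B$ does not generate $D(C)$, but $B\oplus\OO_C$ does.
\item In $D(C)/\gen{B}$ there is an isomorphism $\OO_C\oplus\OO_C\cong\OO_C$, and hence a ring homomorphism $L\to\End(\OO_C)$.
\item There are a vector bundle $F$ and morphisms of sheaves $\sigma,f_1,\ldots,f_4:F\to\OO_C$ such that, in $D(C)/\gen{B}$, the morphism $\sigma$ is invertible and $f_1\sigma^{-1},\ldots,f_4\sigma^{-1}$ are the images of the four generators of $L$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The set $\cB$ is orthogonal. Indeed, there is no nonzero morphism between nonisomorphic line bundles of the same degree, or from a line bundle of degree $0$ to one of degree $-1$. The morphisms from a member of degree $-1$ to a member of degree $0$ vanish by Lemma \ref{lem:points}. Let $\cW$ be as in Lemma \ref{lem:ringel}. No member of $\cB$ has a nonzero global section; for $N$ this follows from $H^0(N(p_1))=0$. So every sheaf in $\cW$ is a vector bundle without nonzero global sections, and $\OO_C\notin\gen{B}$.

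On the other hand, $\gen{B\oplus\OO_C}$ contains the cokernel $\OO_{p_1}$ of $\OO(-p_1)\to\OO_C$, so Lemma \ref{lem:torsion} applies.

(2) Let $E=\OO(p_1+p_2-p_4)=N(p_3)$. There are exact sequences
\begin{gather*}
0\to\OO(-p_i)\to\OO_C\to\OO_{p_i}\to0,\\
0\to N\to E\to\OO_{p_3}\to0,\\
0\to\OO(-p_4)\to E\to\OO_{p_1}\oplus\OO_{p_2}\to0.
\end{gather*}
The left-hand terms vanish in the quotient. So in the quotient
\[\OO_C\cong\OO_{p_3}\cong E\cong\OO_{p_1}\oplus\OO_{p_2}\cong\OO_C\oplus\OO_C.\]

(3) By (G3) there are such morphisms with $F$ an object of $D(C)$ and with the cone $V$ of $\sigma$ in $\gen{B}$. The sheaves $\mathcal H^i(V)$ lie in $\cW$, so the map $\OO_C\to\mathcal H^0(V)$ is zero. The long exact sequence then gives $\mathcal H^i(F)\cong\mathcal H^{i-1}(V)$ for $i\neq0$, and an exact sequence
\[0\to\mathcal H^{-1}(V)\to\mathcal H^0(F)\to\OO_C\to0.\]
Thus $F$ is the direct sum of the vector bundle $\mathcal H^0(F)$ and an object of $\gen{B}$. Restrict all five morphisms to the summand $\mathcal H^0(F)$.
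\end{proof}

\subsection{The product of two curves}
Let $X=C_1\times C_2$. Apply Proposition \ref{prop:curve} to each $C_i$, and call the resulting data $B_i$, $F_i$, $\sigma_i$ and $f_{i,1},\ldots,f_{i,4}$. Define
\[S=(B_1\boxtimes B_2)\oplus(B_1\boxtimes\OO_{C_2})\oplus(\OO_{C_1}\boxtimes B_2),\qquad\cS=\gen{S},\qquad\cT=D(X)/\cS.\]

\begin{lem}\label{lem:proper}
The bundle $S\oplus\OO_X$ generates $D(X)$, and $\OO_X\notin\cS$.
\end{lem}

\begin{proof}
We have $S\oplus\OO_X=(B_1\oplus\OO_{C_1})\boxtimes(B_2\oplus\OO_{C_2})$, which generates by (G2).

Since $B_i$ does not generate, (G1) gives a nonzero complex $M_i$ of quasi-coherent sheaves on $C_i$ with $\RHom(B_i,M_i)=0$. Since $B_i\oplus\OO_{C_i}$ generates, $\RHom(\OO_{C_i},M_i)\neq0$. For vector bundles $E_i$ on $C_i$, the K\"unneth formula reads
\[\RHom(E_1\boxtimes E_2,M_1\boxtimes M_2)\cong\RHom(E_1,M_1)\otimes_k\RHom(E_2,M_2).\]
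So the functor $\RHom(-,M_1\boxtimes M_2)$ vanishes on $S$, and hence on $\cS$, but not on $\OO_X$.
\end{proof}

Define morphisms $F_1\boxtimes F_2\to\OO_X$ by
\[\varphi_0=\sigma_1\boxtimes\sigma_2,\qquad\varphi_j=f_{1,j}\boxtimes\sigma_2,\qquad\varphi_{4+j}=\sigma_1\boxtimes f_{2,j}\qquad(1\leq j\leq4).\]

\begin{lem}\label{lem:action}
The morphism $\varphi_0$ is invertible in $\cT$, and there is a ring homomorphism $R\to\End_\cT(\OO_X)$ which sends $g_j$ to $\varphi_j\varphi_0^{-1}$ for $0\leq j\leq8$.
\end{lem}

\begin{proof}
Since $B_2\oplus\OO_{C_2}$ generates, $E_1\boxtimes E_2$ lies in $\cS$ whenever $E_1\in\gen{B_1}$ and $E_2\in D(C_2)$. The same holds with the two factors exchanged. So $\varphi_0=(\sigma_1\boxtimes1)(1\boxtimes\sigma_2)$ is a composite of two morphisms which are invertible in $\cT$.

For the same reason, the pullback along each projection induces a functor $D(C_i)/\gen{B_i}\to\cT$ sending $\OO_{C_i}$ to $\OO_X$. This gives two ring homomorphisms $L\to\End_\cT(\OO_X)$. Let $\xi$ and $\eta$ be the pullbacks of $f_{1,j}\sigma_1^{-1}$ and $f_{2,l}\sigma_2^{-1}$. For any morphisms $h_i:F_i\to\OO_{C_i}$ we have
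\[\xi\circ(\sigma_1\boxtimes h_2)=f_{1,j}\boxtimes h_2,\qquad\eta\circ(h_1\boxtimes\sigma_2)=h_1\boxtimes f_{2,l}.\]
Hence $\xi\varphi_0=\varphi_j$ and $\eta\varphi_0=\varphi_{4+l}$, and
\[\xi\eta\varphi_0=f_{1,j}\boxtimes f_{2,l}=\eta\xi\varphi_0.\]
So the images of the two homomorphisms commute, and together they define the required homomorphism on $R=L\otimes L$.
\end{proof}

\subsection{The bundles $K_A$}
Put
\[\FF=(F_1\boxtimes F_2)\oplus S\oplus S,\]
and extend $\varphi_0,\ldots,\varphi_8$ by zero on both copies of $S$. The bundle $B_1$ has $\OO(-p_1)\oplus\OO(-p_2)$ as a direct summand, and this summand surjects onto $\OO_{C_1}$. So there is a surjection $S\to\OO_X$. Let $\varepsilon:\FF\to\OO_X$ be this surjection on the first copy of $S$, and zero on the other two summands.

For any tuple $A$ of $n\times n$ matrices, the morphism $\varepsilon I_n+\sum_jA_j\varphi_j$ restricts to $\varepsilon I_n$ on the first copy of $S^{\oplus n}$, so it is surjective. It vanishes on the second copy of $S^{\oplus n}$, so its kernel $K_A$ has $S$ as a direct summand.

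\begin{prop}\label{prop:bundle}
If $A(g)$ is invertible, then $K_A\in\cS$. If $A(g)$ is degenerate, then $K_A$ generates $D(X)$.
\end{prop}

\begin{proof}
In $\cT$ the summands $S$ vanish and $\varphi_0$ identifies $\FF$ with $\OO_X$. By Lemma \ref{lem:action}, the exact sequence defining $K_A$ becomes a distinguished triangle
\[K_A\xrightarrow{\ \kappa\ }\OO_X^{\oplus n}\xrightarrow{A(g)}\OO_X^{\oplus n}\longrightarrow K_A[1]\]
in $\cT$. If $A(g)$ is invertible, then $K_A$ vanishes in $\cT$, so $K_A\in\cS$.

Suppose instead that $A(g)z=0$ and $wz=1$. View $z$ and $w$ as morphisms $\OO_X\to\OO_X^{\oplus n}$ and $\OO_X^{\oplus n}\to\OO_X$ in $\cT$. The triangle shows that $z=\kappa\widetilde z$ for some $\widetilde z:\OO_X\to K_A$. Then $(w\kappa)\widetilde z=1$, so $\OO_X$ is a retract of $K_A$ in $\cT$. The quotient functor $D(X)\to D(X)/\gen{K_A}$ kills $S$, so it factors through $\cT$. It also kills $K_A$, and therefore it kills the retract $\OO_X$. Thus $\gen{K_A}$ contains $S\oplus\OO_X$, which generates by Lemma \ref{lem:proper}.
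\end{proof}

We can now finish the proof of the main theorem, which we recall in brief.

\begin{thmMain}
Every $K_A$ is a vector bundle, and the set of tuples $A$ for which $K_A$ generates $D(X)$ is not recursive.
\end{thmMain}

\begin{proof}
The first statement was shown above. By \eqref{eq:AP} and Proposition \ref{prop:bundle},
\begin{equation}\label{eq:dichotomy}
K_{A_P}\text{ generates if }P\in\cY,\qquad K_{A_P}\in\cS\text{ if }P\in\cN.
\end{equation}
By Lemma \ref{lem:proper}, no object of $\cS$ generates. If the set in the theorem were recursive, then its preimage under the computable map $P\mapsto A_P$ would be a recursive set which contains $\cY$ and is disjoint from $\cN$. This contradicts \S\ref{sec:machines}.
\end{proof}

\section{Descending to Quotient Surfaces}\label{sec:quot}

The bundle $S$ is invariant, up to isomorphism, under $\Aut(C_1)\times\Aut(C_2)$. This lets us carry \eqref{eq:dichotomy} over to quotients of $X=C_1\times C_2$. We restate the result.

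\begin{thmQuot}
Let $C_1$ and $C_2$ be smooth projective curves of genus at least two over $\Qbar$. The generation problem is undecidable on each of the following surfaces:
\begin{enumerate}
\item the quotient $(C_1\times C_2)/G$, where $G\subset\Aut(C_1)\times\Aut(C_2)$ is any subgroup acting freely;
\item the minimal resolution of $(C_1\times C_2)/\gen{(\iota_1,\iota_2)}$, where the curves are hyperelliptic with involutions $\iota_1,\iota_2$.
\end{enumerate}
The first family includes Beauville's surface, which has $p_g=q=0$. The surfaces in the second family are simply connected.
\end{thmQuot}

\begin{proof}
Let $Y$ be the surface in question, and in case (2) let $G=\gen{(\iota_1,\iota_2)}$. In both cases $D(Y)$ is equivalent to the bounded derived category $D^G(X)$ of $G$-equivariant coherent sheaves. In case (1) this is \'etale descent. In case (2) the involution has isolated fixed points and acts by $-1$ on the tangent space at each of them. The equivalence is then the derived McKay correspondence \cite[Theorem 1.2]{BKR}, which holds for any finite group acting faithfully on a smooth surface with stabilizers in $SL_2$. It is stated over $\mathbb C$, but its Fourier--Mukai kernel is defined over $\Qbar$, so it holds over $\Qbar$ as well.

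Induction and the forgetful functor now give exact functors $\Phi:D(X)\to D(Y)$ and $\Psi:D(Y)\to D(X)$ with
\[\Psi\Phi E\cong\bigoplus_{\gamma\in G}\gamma^*E.\]
Since the characteristic is zero, every $E'\in D(Y)$ is a direct summand of $\Phi\Psi E'$.

If $P\in\cY$, then $K_{A_P}$ generates $D(X)$. So $\gen{\Phi K_{A_P}}$ contains $\Phi\Psi E'$ for every $E'$, and hence $\Phi K_{A_P}$ generates $D(Y)$.

If $P\in\cN$, then $K_{A_P}\in\cS$. Since $\gamma^*S\cong S$ for all $\gamma\in G$, we get $\Psi\Phi K_{A_P}\in\cS$. If $\Phi K_{A_P}$ generated, then the whole image of $\Psi$ would lie in $\cS$. But $\Psi\Phi\OO_X$ has $\OO_X$ as a direct summand, so this would contradict Lemma \ref{lem:proper}.

Finally, represent the ten morphisms $\Phi(\varepsilon),\Phi(\varphi_0),\ldots,\Phi(\varphi_8)$, once and for all, by chain maps between two fixed complexes on $Y$. Then $\Phi K_A[1]$ is the cone of the chain map $\Phi(\varepsilon)I_n+\sum_jA_j\Phi(\varphi_j)$, which can be computed from $A$. So an algorithm for the generation problem on $Y$ would separate $\cY$ from $\cN$.

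Beauville's surface is the quotient of the square of the Fermat quintic by a free action of $(\ZZ/5)^2$ of the form in (1); see \cite[Exercise X.13]{Beauville}. In case (2), consider the fibration $Y\to C_1/\iota_1=\PP^1$ over $\mathbb C$. A Weierstrass point of $C_2$ gives a section, so $\pi_1(Y)$ is generated by the fundamental group of a general fiber. The fiber over a branch point of $C_1\to\PP^1$ is a tree of rational curves, so it has a simply connected neighborhood, and this neighborhood contains a general fiber. Hence $\pi_1(Y)$ is trivial.
\end{proof}

\end{document}
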